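\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\tha}{\theta}
\newcommand{\Cp}{\mathbb C^\times}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}

\begin{document}

\title[Continuous biorthogonality on $A_n$]
{Continuous biorthogonality for elliptic hypergeometric series on the root system $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From his generalized elliptic $6j$-symbols, Rosengren obtained a finite system of biorthogonal elliptic hypergeometric series on the root system $A_n$. We remove the integrality conditions on its parameters, which gives an infinite system with a continuous measure. More generally, we construct such a system for every decomposition $n+1=k+l$, Rosengren's functions corresponding to $l=1$. When $kl=0$, the weight is that of the type I elliptic beta integral on $A_n$. In the other cases, it comes from a new family of elliptic beta integrals.
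\end{abstract}

\maketitle

\section{Introduction}

The unitarity of the classical $6j$-symbols is an orthogonality relation on a finite set. Wilson \cite{w} showed that the finiteness is inessential: if an integer parameter is made continuous, the same ${}_4F_3$ series form an infinite system, orthogonal with respect to a beta integral. The \emph{elliptic $6j$-symbols} of Date et al.\ \cite{d} have had a similar history. Frenkel and Turaev \cite{ft} recognized them as elliptic hypergeometric series, Spiridonov and Zhedanov \cite{sz} studied the corresponding finite biorthogonal system, and Spiridonov \cite{s2} found a continuous measure, whose total mass is his \emph{elliptic beta integral} \cite{s1}.

In several variables, Rains \cite{ra} has constructed biorthogonal functions for the type II integral on the root system $BC_n$. For the type I series on $A_n$, the theory has remained at the discrete stage. Rosengren \cite{r} introduced generalized $6j$-symbols for Felder's elliptic quantum group and expressed them, for special parameters, as series $V_n^m$ of the kind studied in \cite{kn,rt}. Their unitarity led to the concluding theorem of that paper \cite[Thm.~7.2]{r}, a biorthogonality relation
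\begin{equation}\label{old}
\sum_{\nu_1,\dots,\nu_n=0}^{N_1,\dots,N_n}w(\nu)f_u(\nu)g_v(\nu)=\de_{uv}\Ga_u,\qquad 0\le u_i,v_i\le N_i,
\end{equation}
where $f_u$ and $g_v$ are series of type $V_n^n$. Besides the nome and the base there are $2n+3$ parameters, of which $N_1,\dots,N_n$ must be non-negative integers.

The possibility of related systems with continuous measures is raised in the introduction of \cite{r}. One obstacle is that the required beta integral has been missing. The case $u=v=0$ of \eqref{old} is a summation of Rosengren and Schlosser \cite{rs}, extending one of Schlosser \cite{sc}, and it has no counterpart among the $A_n$ integrals surveyed in \cite{rw}. Looking for integral analogues of their results is suggested in \cite{rs}. To our knowledge, neither the integral nor the continuous system has appeared since.

In the present paper we obtain both, in greater generality than \eqref{old} would suggest. For each decomposition $n+1=k+l$ we evaluate an $n$-dimensional integral with $2n+3$ independent parameters, whose integrand is symmetric in a group of $k$ and a group of $l$ variables. Our main result, Theorem \ref{main}, gives series $f_u$ and $g_v$ of type $V_n^n$, labelled by \emph{all} $u,v\in\N^n$, that are biorthogonal for this weight, with explicit norms. When $l=1$, this is \eqref{old} with generic complex $N_1,\dots,N_n$, the sum being replaced by an integral. When $kl=0$, it provides biorthogonal functions for the type I beta integral on $A_n$, conjectured in \cite{s2} and proved in \cite{ra}; we know of no earlier such system for $n>1$. When $kl>0$ and $n>1$, the integral evaluation itself seems to be new.

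Our methods are analytic and do not use quantum groups. The weight was found by inverting the type I integral, in the spirit of Spiridonov and Warnaar \cite{sw} and of the matrix inversions in \cite{rs}. As in the one-variable theory, the functions are linear combinations of quotients of weights with shifted parameters. The triangular matrix that we use to form $f_u$ is the one in Rosengren's direct proof of \eqref{old}. The case $n=1$ of our theorem is due to Spiridonov \cite{s2}, and already there the contour has to be deformed as the degrees grow. He also proves a two-index version, symmetric in the nome and the base, which we do not extend.

The paper is arranged as follows. In \S\ref{ps} we fix notation and quote the results on series and integrals that we need. The beta integrals are evaluated in \S\ref{is}. In \S\ref{bs} we state and prove the biorthogonality relations, and in \S\ref{ds} we show how they specialize to \eqref{old}.

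\section{Preliminaries}\label{ps}

\subsection{Notation}

Throughout, $n\ge1$, $\N=\{0,1,2,\dots\}$ and $0<|p|,|q|<1$. We write
$$\tha(x)=\prod_{j=0}^\infty(1-p^jx)(1-p^{j+1}/x),\qquad
\Ga(x)=\prod_{i,j=0}^\infty\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx},$$
and $(x)_r=\Ga(q^rx)/\Ga(x)$ for $r\in\mathbb Z$. The identities
\begin{gather*}
\tha(px)=\tha(1/x)=-\tha(x)/x,\qquad \Ga(qx)=\tha(x)\Ga(x),\qquad \Ga(x)\Ga(pq/x)=1,\\
(x)_{-r}=1/(q^{-r}x)_r=1/(pq/x)_r
\end{gather*}
are used without comment. With $\kappa=\prod_{j\ge1}(1-p^j)(1-q^j)$, one has $(1-x)\Ga(x)\to1/\kappa$ as $x\to1$.

Several arguments in $\tha$, $\Ga$ or $(\cdot)_r$ indicate a product, as does the sign $\pm$. Everything after a slash is in the denominator. \emph{If an argument contains vectors, the product is taken over all entries of each vector.} For instance,
$$\Ga(a/b,c)=\prod_{i,j}\Ga(a_i/b_j)\prod_i\Ga(c_i).$$
The letters $A,B,C,S,T,X$ denote the product of the entries of $a,b,c,s,t,x$.

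\subsection{Series}

For $r\in\N^n$, let $|r|=r_1+\dots+r_n$ and $r_0=-|r|$. Inequalities between multi-indices refer to the entries $1,\dots,n$. If $x=(x_0,\dots,x_n)$, we put $xq^r=(x_0q^{r_0},\dots,x_nq^{r_n})$; this shift preserves $X$. For any vector, let $\De(x)=\prod_{i<j}x_i\tha(x_j/x_i)$.

Given $u\in\N^n$ and vectors $\al$, $\be$ of equal length with $q^{|u|}\prod_i\al_i=q\prod_i\be_i$, define
\begin{equation}\label{v}
V_u(x;\al;\be)=\sum_{0\le r\le u}\frac{\De(xq^r)}{\De(x)}\prod_{i=0}^n\left(\frac{(x_i/\al)_{r_i}}{(x_i/\be)_{r_i}}\prod_{j=1}^n\frac{(q^{-u_j}x_i/x_j)_{r_i}}{(qx_i/x_j)_{r_i}}\right).
\end{equation}
If the common length is $m+2$, this is the balanced series written in \cite[\S7.1]{r} as
\begin{equation}\label{dict}
V_n^m\left(\frac1{x_0};\frac{q\be}{x_0};\frac{q^{-u_1}}{x_1},\dots,\frac{q^{-u_n}}{x_n},\frac1\al;x_1,\dots,x_n\right).
\end{equation}
For length two it is evaluated by the $A_n$ Jackson summation \cite[Cor.~5.3]{rr}, and the value contains the factor $(\al_2/\be_2)_{|u|}$. We only need the case $\al_2=\be_2$, which says that, for scalar $\al$,
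\begin{equation}\label{js}
V_u(x;\al;q^{|u|-1}\al)=\de_{u,0}.
\end{equation}

\subsection{Integrals}

For $x\in(\Cp)^m$, let $D(x)=\prod_{i\ne j}\Ga(x_i/x_j)^{-1}$. This function is holomorphic, since $1/\Ga(z^{\pm1})$ is. We write
$$\int_{X=\xi}F(x)\,[dx]$$
for $\kappa^{m-1}/m!$ times the mean value of $F(x)D(x)$ over the torus where $X=\xi$ and $|x_1|=\dots=|x_m|$. For $m=1$, this is $F(\xi)$.

After rescaling the variables, Rains' $A_n$ transformation \cite[Thm.~4.1]{ra} takes the following form. Suppose that $\al,\be\in(\Cp)^{m+m'}$, $\prod_i(\al_i/\be_i)=(pq)^{m'}$ and $\xi\xi'=\prod_i\al_i$. Then,
\begin{equation}\label{rt}
\int_{T=\xi}\Ga(\al/t,t/\be)\,[dt]=\Ga(\al/\be)\int_{X=\xi'}\Ga(x/\al,pq\be/x)\,[dx],
\end{equation}
where $t$ has length $m$ and $x$ has length $m'$. The arguments displayed in the integrands are assumed to have modulus less than $1$, except that no condition is needed on the right when $m'=1$. The case $m'=1$ is the type I beta integral, and $(m,m')=(2,1)$ is Spiridonov's integral
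\begin{equation}\label{sb}
\frac\kappa2\int_{|z|=1}\frac{\prod_{i=1}^6\Ga(u_iz^{\pm1})}{\Ga(z^{\pm2})}\frac{dz}{2\pi\mathrm iz}=\prod_{i<j}\Ga(u_iu_j),\qquad |u_i|<1,\quad u_1\dotsm u_6=pq.
\end{equation}

We will also need an approximate identity.

\begin{lemma}\label{al}
Let $c\in(\Cp)^m$ have entries of equal modulus. Let $F(x,\rho)$ be symmetric in $x$ and holomorphic near the set where $\rho=1$ and all $|x_i|=|c_1|$. Then,
$$\lim_{\rho\uparrow1}\frac1{\Ga(\rho^m)}\int_{X=C}\Ga(\rho c/x)F(x,\rho)\,[dx]=F(c,1).$$
\end{lemma}

\begin{proof}
By rescaling, we may assume $C=1$. The function $\Ga_0(z)=(1-z)\Ga(z)$ is holomorphic and non-zero near the unit circle. Put
$$H_\rho(x)=\frac{\kappa^{m-1}F(x,\rho)\prod_{i,j}\Ga_0(\rho c_i/x_j)}{\Ga_0(\rho^m)\prod_{i\ne j}\Ga_0(x_i/x_j)},$$
so that $H_1(c)=F(c,1)$. By Weyl's integration formula, the expression under the limit is the integral over $\mathrm{SU}(m)$ of the class function $H_\rho$ times
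$$\frac{1-\rho^m}{\prod_{i,j}(1-\rho c_i/x_j)}=\sum_{\la_1\ge\dots\ge\la_m=0}\rho^{|\la|}\chi_\la(c)\overline{\chi_\la(x)}.$$
Here $\chi_\la$ are the irreducible characters, and we used the Cauchy identity. The integral is thus $\sum_\la\rho^{|\la|}\langle H_\rho,\chi_\la\rangle\chi_\la(c)$. By holomorphy, $\langle H_\rho,\chi_\la\rangle$ decays exponentially in $|\la|$, uniformly for $\rho$ near $1$, whereas $\chi_\la(c)$ grows at most polynomially. Hence, the sum tends to $H_1(c)$.
\end{proof}

\section{Elliptic beta integrals}\label{is}

\subsection{The weight and its total mass}

Fix $k,l\ge0$ with $k+l=n+1$, and non-zero parameters
$$a=(a_0,\dots,a_n),\qquad b=(b_0,\dots,b_k),\qquad c=(c_0,\dots,c_l).$$
They are called \emph{generic} if no non-trivial Laurent monomial in $p,q,a_i,b_i,c_i$ equals $1$. Our functions live on the $n$-dimensional variety
$$\X=\{(t,s)\in(\Cp)^k\times(\Cp)^l;\ CT=pqBS\},$$
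on which we put
$$y=\frac{CT}A=\frac{pqBS}A.$$
Any $n$ of the $n+1$ variables $t_i,s_j$ are coordinates $z_1,\dots,z_n$ on $\X$. Up to sign, the form $\om=\prod_j dz_j/2\pi\mathrm iz_j$ is independent of this choice. By a \emph{torus} we mean a non-empty subset of $\X$ where all $|t_i|$ have one fixed value and all $|s_j|$ have one fixed value. It is oriented so that $\om$ is a probability measure.

Define
\begin{multline}\label{mu}
\mu=\frac{D(t)D(s)}{\Ga(ST/A,A/ST)}\,\Ga(t/b,a/t,s/a,c/s,y/c,pqb/y)\\
\times\Ga(pqt/s,pqs/y,y/t).
\end{multline}
By the \emph{arguments} of $\mu$ we mean those in the nine gamma products in the numerator. A torus is \emph{admissible} if each argument that is non-constant on $\X$ has modulus less than $1$ on the torus. When $kl>0$, this means that
\begin{equation}\label{chain}
b\succ t\succ a\succ s\succ c\succ y\succ pqb,
\end{equation}
where $\succ$ signifies that each entry on the left has larger modulus than each entry on the right. Note that $\X$ and $\mu$ are invariant under a common rescaling of $a,b,c,t,s$, so there are effectively $2n+3$ parameters.

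\begin{theorem}\label{beta}
Let $\varepsilon=2$ if $kl>0$. If $kl=0$, let $\varepsilon=1$ and assume that the parameters are generic. Then, for any admissible torus $\mathbb T$,
\begin{equation}\label{bi}
\frac{\kappa^n}{\varepsilon\,k!\,l!}\int_{\mathbb T}\mu\,\om=\Ga(a/b,c/a,pqb/c).
\end{equation}
\end{theorem}

Before giving the proof, we write out the case when the second group consists of one variable. It is the integral analogue of the Rosengren--Schlosser summation, see \S\ref{ds}. The letters are chosen to suit its use below.

\begin{corollary}\label{uc}
Let $l\ge1$, $c,x\in(\Cp)^{l+1}$ and $d=(d_0,d_1)$, where $Cd_0d_1=pqX$ and $|c_i|,|d_i|<1<|x_i|$. Then,
\begin{multline}\label{ui}
\frac{\kappa^l}{2\,l!}\int_{|s_1|=\dots=|s_l|=1}\frac{D(s)\,\Ga(c/s,s/x,CS/c,x/XS,dS^{\pm1})}{\Ga(S^{\pm2},CS/s,s/XS)}\prod_{j=1}^l\frac{ds_j}{2\pi\mathrm is_j}\\
=\Ga(d_0d_1,c/x,Cd/c,xd/X).
\end{multline}
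\end{corollary}

\begin{proof}
In Theorem \ref{beta}, replace $(k,l)$ by $(l,1)$ and $(t,s,a,b,c)$ by $(s,CS,c,x,Cd)$. Then $y$ becomes $pqXS$ and \eqref{chain} holds. The factor $\Ga(pqs/y)$ becomes $1/\Ga(d_0d_1)$, which we move to the right.
\end{proof}

\subsection{Proof of Theorem \ref{beta}}

If $l=0$, then $y$ is constant and $ST/A=y/c_0$. In this case, \eqref{bi} is \eqref{rt} with $m'=1$, $\al=(a,y)$, $\be=b$ and $\xi'=c_0$. If $k=0$, then $ST/A=y/pqb_0$, and we take instead $\al=c$, $\be=(a,y/pq)$ and $\xi'=pqb_0$. The remaining cases rest on the following lemma.

\begin{lemma}\label{step}
If \emph{Corollary \ref{uc}} holds for some $l\ge1$, then \emph{Theorem \ref{beta}} holds for that $l$ and all $k\ge1$.
\end{lemma}

For $l=1$, \eqref{ui} is \eqref{sb} with parameters $c_i$, $1/x_i$, $d_i$. The lemma thus gives Theorem \ref{beta} for all pairs $(k,1)$, and hence Corollary \ref{uc} for all $l$. A second application of the lemma then completes the proof of the theorem.

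\begin{proof}[Proof of Lemma \ref{step}]
We first establish a transformation with extra parameters. For arbitrary $a,b,c$, let $\xi=pqB/A$, and let $d=(d_0,d_1)$ satisfy $Cd_0d_1=pq\xi$. Put
\begin{multline*}
\mathcal J=\frac{\kappa^l}{2\,l!}\int_{|s_j|=1}\frac{D(s)}{\Ga(S^{\pm2})}\,\Ga(s/a,c/s,CS/c,pqb/\xi S,pqs/CS,dS^{\pm1})\\
\times\int_{T=AS}\Ga(t/b,a/t,pqt/s,\xi S/t)\,[dt]\prod_{j=1}^l\frac{ds_j}{2\pi\mathrm is_j}
\end{multline*}
and, with $x$ of length $l+1$,
$$\mathcal J'=\Ga(a/b,d_0d_1,Cd/c)\int_{X=\xi}\Ga(x/a,pqb/x,c/x,xd/\xi)\,[dx].$$
Let $\Omega$ be the set of $(a,b,c,d_0)$ for which all arguments in the numerators of these integrands have modulus less than $1$. It is defined by linear inequalities for the logarithms of the moduli, so it is connected. Both $\mathcal J$ and $\mathcal J'$ are holomorphic on $\Omega$. We claim that they are equal.

Write $\ell(z)=-\log|z|/\log|pq|$, so that $\ell(pq)=-1$. For small $\de>0$ and $-\de\le\chi<\de/(l+1)$, consider parameters with
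\begin{equation}\label{mod}
\begin{gathered}
\ell(a_i)=\de,\qquad \ell(b_i)=\frac{1+(k+l)\de+(l+1)\chi}{k+1},\\
\ell(c_i)=-\de,\qquad \ell(d_i)=\frac{(l+1)(\chi+\de)-1}2.
\end{gathered}
\end{equation}
Then $\ell(\xi)=(l+1)\chi$, and on the contours $\ell(t_i)=(1+l/k)\de$, $\ell(x_i)=\chi$. For the arguments displaying $b$, $d$ or $pq$, the value of $\ell$ has a negative limit as $\de\to0$. For $s/a$, $c/s$, $CS/c$, $a/t$, $\xi S/t$ and $x/a$ it is negative by inspection, and for $c/x$ it equals $-\de-\chi$. Thus, these points belong to $\Omega$ when $\chi>-\de$.

Near a point with $\chi>0$, the entries of $s/x$ and $x/\xi S$ also have modulus less than $1$. We may then apply \eqref{rt} with $\al=(a,\xi S)$, $\be=(b,s/pq)$ and $(m,m')=(k,l+1)$. It shows that the inner integral in $\mathcal J$ equals
$$\frac{\Ga(a/b)}{\Ga(s/a,pqb/\xi S,s/\xi S)}\int_{X=\xi}\Ga(x/a,x/\xi S,pqb/x,s/x)\,[dx].$$
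The factors $\Ga(s/a,pqb/\xi S)$ cancel. After changing the order of integration, the integral over $s$ is exactly \eqref{ui}. This gives $\mathcal J=\mathcal J'$ on an open set, and hence on $\Omega$.

Now take parameters satisfying \eqref{mod} with $\chi=-\de$, and such that $C=\xi$. Then $d_0d_1=pq$, so $\Ga(dS^{\pm1})=1$. Moreover, $\X$ is given by $T=AS$, and $y=CS$. Thus, $\mathcal J$ is the left-hand side of \eqref{bi}, for the admissible torus with $|s_j|=1$. Replacing $c$ by $\rho c$ and $d_0$ by $\rho^{-l-1}d_0$, with $\rho<1$ close to $1$, gives a point of $\Omega$ at which $\Ga(d_0d_1)$ has become $1/\Ga(\rho^{l+1})$. As $\rho\uparrow1$, the integral $\mathcal J$ is continuous, while Lemma \ref{al} applies to $\mathcal J'$. We obtain
$$\mathcal J=\Ga(a/b,Cd/c)\,\Ga(c/a,pqb/c,cd/C)=\Ga(a/b,c/a,pqb/c).$$

A common rescaling by $\zeta$ multiplies $C/\xi=AC/pqB$ by $\zeta^{2l}$. Taking $|\zeta|=1$, we conclude that \eqref{bi} holds for all $(a,b,c)$ with the moduli just considered, that is, on a product of circles. Finally, the set of $(a,b,c)$ possessing an admissible torus is open and logarithmically convex, hence connected. By Cauchy's theorem, the integral does not depend on the choice of admissible torus. Both sides of \eqref{bi} are therefore holomorphic on this set, and as they agree on a product of circles they agree everywhere.
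\end{proof}

\subsection{Contours}

From now on we use the normalized weight
\begin{equation}\label{w}
w=w(a,b,c)=\frac{\kappa^n}{\varepsilon\,k!\,l!}\,\frac{\Ga(c/b)}{\Ga(a/b,c/a)}\,\mu.
\end{equation}
We need a single contour that serves for several shifted weights. For $M\in\N$, call $(\hat a,\hat b,\hat c)$ an \emph{$M$-shift} of $(a,b,c)$ if it arises by multiplying the entries by integer powers of $q$, in such a way that $C/B$ is unchanged and each argument of $\mu$ is multiplied by some $q^j$ with $j\ge-M$. Such shifts preserve $\X$. Call a torus \emph{$M$-admissible} if the non-constant arguments of $\mu$ have modulus less than $|q|^M$ on it.

For each $M$, such tori exist for a non-empty open set of parameters. Indeed, we may start from any admissible torus and raise its radii and the moduli of $a,b,c,pq$ to a high power, keeping $q$ fixed.

\begin{proposition}\label{cp}
For generic parameters and $M\in\N$, there is a cycle $\mathcal C\subseteq\X$, isotopic to a torus, such that for every $M$-shift the function $w(\hat a,\hat b,\hat c)$ is holomorphic near $\mathcal C$ and
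\begin{equation}\label{one}
\int_{\mathcal C}w(\hat a,\hat b,\hat c)\,\om=1.
\end{equation}
Any $M$-admissible torus has this property.
\end{proposition}

\begin{proof}
The last statement is immediate from Theorem \ref{beta}. In general, we use a standard isotopy argument. Take as parameters the logarithms of $p,q,a_i,b_i,c_i$. They range over a convex set, in which the non-generic points form countably many complex affine hyperplanes. We can therefore find a smooth path of generic points, parametrized by $\la\in[0,1]$, from a point with an $M$-admissible torus to the given one.

Identify $\X$ with $(\mathbb C/2\pi\mathrm i\mathbb Z)^n$ by $\zeta_j=\log z_j$. The poles of the shifted weights lie on the hypersurfaces $p^iq^jU=1$, where $i\ge0$, $j\ge-M$ and $U$ is a non-constant argument of $\mu$. Locally, these have the form
$$\langle\nu,\zeta\rangle=\varphi(\la),$$
where $\nu$ belongs to a finite subset of $\mathbb Z^n\setminus\{0\}$, and $\varphi$ is an integer combination of the parameters and $2\pi\mathrm i$. On such a hypersurface, $i$ and $|j|$ are $O(1+|\operatorname{Re}\zeta|)$. Hence, the family is locally finite and $\varphi'=O(1+|\operatorname{Re}\zeta|)$.

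Consider the hypersurfaces through a point $(\zeta,\la_0)$. Any integer linear relation between their normals $\nu$ also holds between the numbers $\varphi(\la_0)$ and thus, by genericity, between the functions $\varphi$. Consequently, the equations $\langle\nu,Y\rangle=\varphi'(\la)$ have a common smooth solution $Y(\la)$. Since only finitely many coefficient matrices occur, we may take $Y=O(1+|\operatorname{Re}\zeta|)$. Patching these local solutions by a partition of unity gives a $\la$-dependent vector field of at most linear growth. Its flow exists for $0\le\la\le1$ and follows each moving hypersurface.

The flow thus carries the initial torus to cycles $\mathcal C_\la$ that avoid all poles. The integral over $\mathcal C_\la$ is holomorphic for parameters near the corresponding point of the path. By Stokes' theorem, these germs are analytic continuations of one another. The first one is identically $1$, so we may take $\mathcal C=\mathcal C_1$.
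\end{proof}

\section{Biorthogonal functions}\label{bs}

\subsection{Definition and main result}

Write $b_+=(b_1,\dots,b_k)$. For $u,v\in\N^n$ and $m=|v|$, define functions on $\X$ by
\begin{equation}\label{f}
f_u=V_u\big(a;\ t,c/pq;\ s/pq,q^{|u|-1}b_0,b_+\big),
\end{equation}
\begin{multline}\label{g}
g_v=\frac{(y/t,y/c)_m}{(q^{-m}t/b_0,q^{-m}c/b_0,y/s,y/b_+)_m}\prod_{j=1}^n\frac{(a_j/s,a_j/b_+,q^{-m}a_j/b_0)_{v_j}}{(q^{m-v_j}y/a_j)_{v_j}}\\
\times V_v\big(q^my,a_1,\dots,a_n;\ t,c;\ s,pq^mb_0,b_+\big).
\end{multline}
In both series, the second and third lists have length $n+2$ and the balancing condition is $CT=pqBS$. By \eqref{dict}, they are of type $V_n^n$.

\begin{theorem}\label{main}
Let $k+l=n+1$, let the parameters be generic, and let $M\in\N$. Let $\mathcal C$ be an $M$-admissible torus or, more generally, a cycle as in \emph{Proposition \ref{cp}}. Then, for all $u,v\in\N^n$ with $|u|,|v|\le M$,
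\begin{equation}\label{bo}
\int_{\mathcal C}f_u\,g_v\,w\,\om=\de_{uv}H_u,
\end{equation}
where, with $x=aq^u$ and $u_0=-|u|$,
$$H_u=\frac{\De(x)}{\De(a)}\prod_{i=0}^n\left(\frac{(a_i/b_0)_{u_i}}{(q^{1-|u|}a_i/b_0)_{u_i}(q^{-|u|}x_i/b_0)_{|u|}}\prod_{j=1}^n\frac{(a_i/x_j)_{u_i}(a_j/x_i)_{u_j}}{(qa_i/a_j)_{u_i}}\right).$$
\end{theorem}

The norm $H_u$ is non-zero. It depends only on $a$ and $b_0$, and is the same for all $n+2$ choices of $(k,l)$. The reason will be clear from the proof. We view $w(z,b,c)$ as the kernel of an integral operator, taking functions of $(t,s)$ to functions of $z$. It maps $g_v$ to a product of theta functions that does not depend on $(k,l)$, and pairing with $f_u$ amounts to taking a divided difference of that product.

\subsection{An auxiliary sum}

Let $\al=(t,c)$, $\be=(s,b)$ and
$$\Psi(b,c)=\frac{\Ga(\al/\be,y/\al)}{\Ga(y/\be)}.$$
Comparing with \eqref{mu} and \eqref{w}, we see that
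\begin{equation}\label{wf}
w(a,b,c)=\frac{\Psi(b,c)}{\Ga(a/b,c/a)}\times\big(\text{a function of }a,t,s\big).
\end{equation}
Note that $\Psi$ depends on $a$ only through $A$.

Fix $m\in\N$, and let $\tilde\be=(s,q^mb_0,b_+)$. For $e\in(\Cp)^m$, put
\begin{equation}\label{G}
G(e)=\frac{\Ga(\al/\tilde\be)}{\Psi(b,c)}\sum_{I\sqcup J=\{1,\dots,m\}}\frac{\Ga(y_J/\al)}{\Ga(y_J/\tilde\be)}\,
\frac{\tha(e_I/qe_J)}{\tha(e_I/e_J)}\,\frac{\tha(e_I/\al,e_J/\tilde\be)}{\tha(e_I/y_J,y_J/qe_J)},
\end{equation}
where $e_I=(e_i)_{i\in I}$ and $y_J=q^{|J|}y$. Sums of this shape occur in \cite{kn}. This one is suggested by taking residues in \eqref{rt}, as is done for $BC_n$ in \cite[\S7]{ra}, but we will verify its properties directly. In the lemmas below, $(t,s)$ is a generic point of $\X$.

Let $\Theta$ be the space of holomorphic functions on $\Cp$ such that $F(px)=(-x)^{-n-1}AF(x)$. It is classical that $\dim\Theta=n+1$, and that a non-zero element has $n+1$ zeroes modulo $p^{\mathbb Z}$, with product in $Ap^{\mathbb Z}$. Let $\Theta_m$ be the space of symmetric functions of $m$ variables that belong to $\Theta$ in each variable.

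\begin{lemma}\label{hl}
One has $G\in\Theta_m$.
\end{lemma}

\begin{proof}
Symmetry is clear. Write $x=e_m$. When $x$ is replaced by $px$, a term with $m\in I$ is multiplied by $(-x)^{-n-1}q^{|J|}CT/y_J$, and a term with $m\in J$ by $(-x)^{-n-1}pq^{1+m-|I|}BS/y_J$. Both factors equal $(-x)^{-n-1}A$.

It remains to exclude poles, which are at most simple and need only be considered modulo $p^{\mathbb Z}$. A symmetric function cannot have a simple pole along $e_i=e_j$. The other possible poles in $x$ are at $q^jy$, $0\le j<m$. Fix $I\sqcup J=\{1,\dots,m-1\}$ and let $\eta=q^{|J|}y$. Up to a common factor independent of $x$, the terms labelled by $(I\cup\{m\},J)$ and $(I,J\cup\{m\})$ are
$$\frac1{\tha(x/\eta)}\,\frac{\tha(x/\al,x/qe_J)}{\tha(x/e_J,\eta/qe_J,e_I/\eta)},\qquad
\frac1{\tha(\eta/x)}\,\frac{\tha(\eta/\al,x/\tilde\be,e_I/qx)}{\tha(\eta/\tilde\be,e_I/x,e_I/q\eta,\eta/e_J)}.$$
At $x=\eta$, the second factor in each expression equals $\tha(\eta/\al)/\tha(\eta/e_J,e_I/\eta)$, so the residues cancel.
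\end{proof}

For $\si\in\N^k$ and $\tau\in\N^l$ with $|\si|+|\tau|=m$, let $e^{\si\tau}\in(\Cp)^m$ be made up of the $n+1$ geometric progressions
\begin{equation}\label{nodes}
(pb_iq^{-j})_{0\le j<\si_i},\quad 1\le i\le k,\qquad (c_iq^j)_{0\le j<\tau_i},\quad 1\le i\le l.
\end{equation}
Interpolation at such points is familiar from \cite{tv,in}. We include the short proof of what we need.

\begin{lemma}\label{il}
There exist $L_{\si\tau}\in\Theta_m$ such that $F=\sum_{\si,\tau}F(e^{\si\tau})L_{\si\tau}$ for all $F\in\Theta_m$.
\end{lemma}

\begin{proof}
The number of points is $\binom{m+n}n=\dim\Theta_m$, so it suffices to show that $F=0$ if all $F(e^{\si\tau})=0$. We prove by downward induction on $|\si|+|\tau|\le m$ that $F(e^{\si\tau},\,\cdot\,)$ vanishes identically in the remaining variables. By symmetry and the induction hypothesis, it vanishes when one of these variables is the next element of any of the progressions \eqref{nodes}. These $n+1$ points are distinct modulo $p^{\mathbb Z}$ and their product is not in $Ap^{\mathbb Z}$, so the function is zero.
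\end{proof}

To $(\si,\tau)$ we associate the shifted parameters
$$\hat b=(q^mb_0,q^{-\si_1}b_1,\dots,q^{-\si_k}b_k),\qquad \hat c=(c_0,q^{\tau_1}c_1,\dots,q^{\tau_l}c_l).$$
This shift preserves $C/B$ and multiplies $y$ by $q^{|\tau|}$.

\begin{lemma}\label{sl}
One has $G(e^{\si\tau})=\Psi(\hat b,\hat c)/\Psi(b,c)$.
\end{lemma}

\begin{proof}
A term in \eqref{G} vanishes if $e_I$ contains some $c_i$, if $e_J$ contains some $pb_i$ with $i\geq 1$, or if an entry of $e_I$ is $q$ times an entry of $e_J$. Hence, only one term survives, with $e_I$ consisting of the first $k$ progressions and $e_J$ of the last $l$. Let $\hat\al=(t,\hat c)$ and $\hat\be=(s,\hat b)$. For that term and any $x$,
$$\tha(e_I/x)=\frac{\Ga(x/\hat\be)}{\Ga(x/\tilde\be)},\qquad
\tha(e_J/x)=\frac{\Ga(\hat\al/x)}{\Ga(\al/x)},\qquad
\tha(x/qe_J)=\frac{\Ga(x/\al)}{\Ga(x/\hat\al)}.$$
Moreover, $\tha(e_I/qe_J,e_I/\al)/\tha(e_I/e_J)$ telescopes to $\tha(e_I/\hat\al)$. Thus, $\Psi(b,c)G(e^{\si\tau})$ equals
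$$\frac{\Ga(\al/\tilde\be,y_J/\al)}{\Ga(y_J/\tilde\be)}\cdot
\frac{\Ga(\hat\al/\hat\be)}{\Ga(\hat\al/\tilde\be)}\cdot
\frac{\Ga(\hat\al/\tilde\be)}{\Ga(\al/\tilde\be)}\cdot
\frac{\Ga(y_J/\tilde\be)}{\Ga(y_J/\hat\be)}\cdot
\frac{\Ga(y_J/\hat\al)}{\Ga(y_J/\al)}.$$
Since $y_J=q^{|\tau|}y$, this is $\Psi(\hat b,\hat c)$.
\end{proof}

A different specialization gives our hypergeometric series.

\begin{lemma}\label{gl}
Let $|v|=m$, and let $e^v$ be made up of the progressions $(a_jq^i)_{0\le i<v_j}$, $1\le j\le n$. Then, $G(e^v)=g_v$.
\end{lemma}

\begin{proof}
Because of the factor $\tha(e_I/qe_J)$, the only non-zero terms are those where $e_I$ consists of initial segments $(a_jq^i)_{0\le i<r_j}$, $0\le r\le v$. Call them $G_r$. The term $G_0$ is the prefactor in \eqref{g}, so it suffices to compare quotients of consecutive terms.

Let $x=(q^my,a_1,\dots,a_n)q^r$; in particular, $x_0=y_J$. Let $r'$ and $x'$ arise by increasing $r_i$ by $1$, which moves $x_i$ from $e_J$ to $e_I$. Telescoping along each progression gives
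\begin{multline*}
\frac{G_{r'}}{G_r}=\frac{\tha(x_i/\al,x_0/q\tilde\be)}{\tha(x_i/\tilde\be,x_0/q\al)}
\prod_{j=1}^n\frac{\tha(q^{-v_j}x_i/a_j)}{\tha(a_j/qx_i)}\prod_{j\ne0,i}\frac{\tha(x_j/qx_i)}{\tha(x_i/x_j)}\\
\times\frac{\tha(x_0/q^2x_i)}{\tha(qx_i/x_0)}\prod_{j=1}^n\frac{\tha(a_j/x_0,x_0/qx_j)}{\tha(x_j/x_0,q^{-1-v_j}x_0/a_j)}.
\end{multline*}
The two products on the first line come from $\tha(e_I/qe_J)/\tha(e_I/e_J)$, and the second line from $\tha(e_I/y_J,y_J/qe_J)$. Using $\tha(1/z)=-\tha(z)/z$, this becomes
$$\frac{G_{r'}}{G_r}=\frac{x_0}{qx_i}\,\frac{\De(x')}{\De(x)}\,\frac{R(x_i)}{R(x_0/q)},\qquad
R(z)=\frac{\tha(z/\al)}{\tha(z/\tilde\be)}\prod_{j=1}^n\frac{\tha(q^{-v_j}z/a_j)}{\tha(qz/a_j)}.$$
Replacing the entry $q^mb_0$ of $\tilde\be$ by $pq^mb_0$ multiplies $R(z)$ by a constant times $1/z$, which absorbs the factor $x_0/qx_i$. What remains is the quotient of consecutive terms of the series in \eqref{g}.
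\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $z=(z_0,\dots,z_n)$ with product $A$, let
$$h(e;z)=\frac{\tha(e/z)}{(q^{-m}z/b_0)_m}.$$
As a function of $e$, it belongs to $\Theta_m$. The central step is the following integral formula.

\begin{proposition}\label{rp}
Let $z=aq^r$, where $r\in\N^n$ and $|r|,m\le M$. Then, for all $e\in(\Cp)^m$,
$$\int_{\mathcal C}G(e)\,w(z,b,c)\,\om=h(e;z).$$
\end{proposition}

\begin{proof}
We have $h(e^{\si\tau};z)=\Ga(z/\hat b,\hat c/z)/\Ga(z/b,c/z)$. Thus, by Lemma \ref{sl} and \eqref{wf},
\begin{equation}\label{key}
G(e^{\si\tau})\,w(z,b,c)=h(e^{\si\tau};z)\,w(z,\hat b,\hat c).
\end{equation}
The triple $(z,\hat b,\hat c)$ is an $M$-shift. Indeed, negative powers of $q$ arise only in $a_0/t$, $s/a_j$, $t/b_0$, $pqb_i/y$ and $pqs/y$, where $i,j\ge1$, and the exponents are $-|r|$, $-r_j$, $-m$, $-\si_i-|\tau|$ and $-|\tau|$. By Lemmas \ref{hl} and \ref{il},
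$$G(e)\,w(z,b,c)=\sum_{\si,\tau}L_{\si\tau}(e)\,h(e^{\si\tau};z)\,w(z,\hat b,\hat c),$$
where $L_{\si\tau}$ is independent of $(t,s)$. In particular, the integrand is holomorphic near $\mathcal C$. By \eqref{one}, its integral is $\sum_{\si,\tau}L_{\si\tau}(e)h(e^{\si\tau};z)=h(e;z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since the shift $a\mapsto aq^r$ preserves $A$ and $y$,
\begin{equation}\label{phi}
\phi_r:=\frac{w(aq^r,b,c)}{w(a,b,c)}=\prod_{i=0}^n\frac{(a_i/t,pqa_i/c)_{r_i}}{(a_i/b,pqa_i/s)_{r_i}}.
\end{equation}
Hence, $f_u=\sum_{0\le r\le u}F_{ur}\phi_r$, where
$$F_{ur}=\frac{\De(aq^r)}{\De(a)}\prod_{i=0}^n\left(\frac{(a_i/b_0)_{r_i}}{(q^{1-|u|}a_i/b_0)_{r_i}}\prod_{j=1}^n\frac{(q^{-u_j}a_i/a_j)_{r_i}}{(qa_i/a_j)_{r_i}}\right).$$
By Lemma \ref{gl} and Proposition \ref{rp},
\begin{equation}\label{dd}
\int_{\mathcal C}f_u\,g_v\,w\,\om=\sum_{0\le r\le u}F_{ur}\,h_v(aq^r),\qquad
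h_v(z)=\frac{\prod_{j=1}^n(a_j/z)_{v_j}}{(q^{-|v|}z/b_0)_{|v|}}.
\end{equation}
As $h_v(aq^r)$ contains the factors $(q^{-r_j})_{v_j}$, it vanishes unless $r\ge v$. We may thus assume $v\le u$, and write $r=v+\rho$ and $x=aq^v$. When the product of the $z_i$ is fixed, $h_v(z)$ is a constant multiple of
$$\frac{\Ga(q^{-|v|}z/b_0)}{\Ga(z/b_0)}\prod_{j=1}^n\frac{\Ga(qz/a_j)}{\Ga(qz/x_j)}.$$
It follows that
$$\frac{F_{u,v+\rho}\,h_v(xq^\rho)}{F_{uv}\,h_v(x)}
=\frac{\De(xq^\rho)}{\De(x)}\prod_{i=0}^n\left(\frac{(q^{-|v|}x_i/b_0)_{\rho_i}}{(q^{1-|u|}x_i/b_0)_{\rho_i}}\prod_{j=1}^n\frac{(q^{v_j-u_j}x_i/x_j)_{\rho_i}}{(qx_i/x_j)_{\rho_i}}\right).$$
By \eqref{js}, the sum in \eqref{dd} is therefore
$$F_{uv}\,h_v(x)\,V_{u-v}(x;q^{|v|}b_0;q^{|u|-1}b_0)=\de_{uv}F_{uu}\,h_u(aq^u)=\de_{uv}H_u.$$
This completes the proof.
\end{proof}

\section{The discrete case}\label{ds}

It remains to explain how \eqref{old} fits in. Let $k=n$ and $l=1$, so that $t$ is a coordinate on $\X$. For $\nu\in\N^n$, put $t^\nu=(a_1q^{\nu_1},\dots,a_nq^{\nu_n})$ and, for generic parameters,
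$$W(\nu)=2\,n!\,\lim_{t\to t^\nu}w\prod_{j=1}^n\left(1-\frac{a_jq^{\nu_j}}{t_j}\right).$$
We now fix $N\in\N^n$ and specialize
\begin{equation}\label{sp}
b_j=q^{N_j}a_j,\qquad 1\le j\le n,
\end{equation}
keeping $a$, $b_0$ and $c$ generic. At $t=t^0$, the variables $s$ and $y$ take the values $s_0=C/pq^{1+|N|}b_0$ and $y_0=C/a_0$. In $W(0)$, the factors $\Ga(a_i/b_j)$ with $i\ge1$ cancel before we specialize. The reflection formula for $\Ga$ then gives
$$\frac1{W(0)}=\frac{(qs_0/a_0,qs_0/y_0)_{|N|}}{(qs_0/c)_{|N|}}\prod_{i=1}^n\frac{(qa_i/c)_{N_i}}{(qa_i/a_0,qa_i/y_0)_{N_i}}.$$
Passing from $t^0$ to $t^\nu$ multiplies $s$ and $y$ by $q^{|\nu|}$. Using
$$(pz)_r=(-z)^{-r}q^{-\binom r2}(z)_r,\qquad
\frac{\Ga(z^{\pm1})}{\Ga((q^rz)^{\pm1})}=(-z)^{-r}q^{-\binom{r+1}2}\frac{\tha(q^rz)}{\tha(z)},$$
we read off from \eqref{mu} that
\begin{multline*}
\frac{W(\nu)}{W(0)}=\frac{\De(t^\nu)}{\De(t^0)}\,q^{|\nu|}\,\frac{\tha(q^{2|\nu|}s_0/a_0)}{\tha(s_0/a_0)}\,\frac{(s_0/a_0,c/a_0)_{|\nu|}}{(q^{1+|N|}s_0/a_0,qs_0/c)_{|\nu|}}\\
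\times\prod_{i=1}^n\frac{(y_0/a_i)_{|\nu|-\nu_i}(s_0/a_i)_{|\nu|}(a_i/pb_0)_{\nu_i}}{(s_0/a_i)_{|\nu|-\nu_i}(q^{-N_i}y_0/a_i)_{|\nu|}(qa_i/a_0)_{\nu_i}}\prod_{i,j=1}^n\frac{(q^{-N_j}a_i/a_j)_{\nu_i}}{(qa_i/a_j)_{\nu_i}}.
\end{multline*}
The $A_n$ Jackson summation of Rosengren and Schlosser \cite[\S4.2]{rs}, with their parameters $(x_i,a,b,c,d)$ taken as $(a_i,s_0/a_0,c_0/a_0,c_1/a_0,s_0)$, states precisely that
\begin{equation}\label{rss}
\sum_{0\le\nu\le N}W(\nu)=1.
\end{equation}
Using this, we show that under \eqref{sp} the integral \eqref{bo} agrees term by term with a finite sum.

\begin{corollary}\label{dc}
Assuming \eqref{sp}, one has for $0\le u,v\le N$
$$\sum_{0\le\nu\le N}W(\nu)f_u(t^\nu)g_v(t^\nu)=\de_{uv}H_u.$$
\end{corollary}

\begin{proof}
Lemma \ref{il} remains valid under \eqref{sp}, so $f_ug_v$ is still the same linear combination of the products $\phi_rG(e^{\si\tau})$, $r\le u$. For generic parameters, such a product has integral $h(e^{\si\tau};aq^r)$ against $w$. It is thus enough to prove
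\begin{equation}\label{dk}
\sum_{0\le\nu\le N}W(\nu)\big(\phi_r\,G(e^{\si\tau})\big)(t^\nu)=h(e^{\si\tau};aq^r).
\end{equation}
By \eqref{phi} and Lemma \ref{sl}, the summand contains the factors $(q^{-\nu_j})_{r_j}(q^{\nu_j-N_j})_{\si_j}$ and has no vanishing denominator. Hence, it is zero unless $r\le\nu\le N-\si$. If $r_j+\si_j>N_j$ for some $j$, both sides of \eqref{dk} vanish, the right-hand side because of the factor $(q^{r_j-N_j})_{\si_j}$. Otherwise, we take residues in \eqref{key} and then specialize. The summand becomes $h(e^{\si\tau};aq^r)\hat W(\nu-r)$, where $\hat W$ has parameters $(aq^r,\hat b,\hat c)$. These satisfy \eqref{sp} with $N$ replaced by $N-r-\si$, so \eqref{dk} follows from \eqref{rss}.
\end{proof}

To compare with \cite[Thm.~7.2]{r}, denote the parameters used there by $\mathsf a,\mathsf b,\mathsf c,x_j,N_j$. After a common rescaling we may assume $c_0=pq$, and write
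$$a_0=\frac{\mathsf b}{\mathsf a},\qquad a_j=x_j,\qquad b_0=\frac{\mathsf b\mathsf c}{\mathsf a},\qquad c_1=\frac{pq^{|N|}\mathsf b^2\mathsf c}{\mathsf a}.$$
At $t=t^\nu$ we then have $s=pq^{|\nu|}\mathsf b$ and $y=p^2q^{1+|N|+|\nu|}\mathsf b\mathsf c$. By \eqref{dict}, $f_u(t^\nu)$ is exactly the function $f_u(\nu)$ in \eqref{old}. Thus, Corollary \ref{dc} and \eqref{old} give the inverse of the same square matrix. Up to powers of $p$ in its parameters, the series in \eqref{g} becomes the second of the two expressions for $g_v$ in \cite[\S7.3]{r}, which is related to the first by the transformation of \cite{kn,rt}. Rosengren's system is therefore the specialization \eqref{sp} of the case $l=1$ of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{d} E.\ Date, M.\ Jimbo, A.\ Kuniba, T.\ Miwa and M.\ Okado, \emph{Exactly solvable SOS models II}, Adv.\ Stud.\ Pure Math.\ 16 (1988), 17--122.

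\bibitem{ft} I.\ B.\ Frenkel and V.\ G.\ Turaev, \emph{Elliptic solutions of the Yang--Baxter equation and modular hypergeometric functions}, in The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997, 171--204.

\bibitem{in} M.\ Ito and M.\ Noumi, \emph{A generalization of the Sears--Slater transformation and elliptic Lagrange interpolation of type $BC_n$}, Adv.\ Math.\ 299 (2016), 361--380.

\bibitem{kn} Y.\ Kajihara and M.\ Noumi, \emph{Multiple elliptic hypergeometric series. An approach from the Cauchy determinant}, Indag.\ Math.\ 14 (2003), 395--421.

\bibitem{ra} E.\ M.\ Rains, \emph{Transformations of elliptic hypergeometric integrals}, Ann.\ of Math.\ 171 (2010), 169--243.

\bibitem{rr} H.\ Rosengren, \emph{Elliptic hypergeometric series on root systems}, Adv.\ Math.\ 181 (2004), 417--447.

\bibitem{rt} H.\ Rosengren, \emph{New transformations for elliptic hypergeometric series on the root system $A_n$}, Ramanujan J.\ 12 (2006), 155--166.

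\bibitem{r} H.\ Rosengren, \emph{Felder's elliptic quantum group and elliptic hypergeometric series on the root system $A_n$}, Int.\ Math.\ Res.\ Not.\ 2011, 2861--2920; arXiv:1003.3730.

\bibitem{rs} H.\ Rosengren and M.\ J.\ Schlosser, \emph{Multidimensional matrix inversions and elliptic hypergeometric series on root systems}, SIGMA 16 (2020), 088.

\bibitem{rw} H.\ Rosengren and S.\ O.\ Warnaar, \emph{Elliptic hypergeometric functions associated with root systems}, arXiv:1704.08406.

\bibitem{sc} M.\ Schlosser, \emph{A new multivariable ${}_6\psi_6$ summation formula}, Ramanujan J.\ 17 (2008), 305--319.

\bibitem{s1} V.\ P.\ Spiridonov, \emph{On the elliptic beta function}, Russian Math.\ Surveys 56 (2001), 185--186.

\bibitem{s2} V.\ P.\ Spiridonov, \emph{Theta hypergeometric integrals}, St.\ Petersburg Math.\ J.\ 15 (2004), 929--967.

\bibitem{sw} V.\ P.\ Spiridonov and S.\ O.\ Warnaar, \emph{Inversions of integral operators and elliptic beta integrals on root systems}, Adv.\ Math.\ 207 (2006), 91--132.

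\bibitem{sz} V.\ P.\ Spiridonov and A.\ S.\ Zhedanov, \emph{Spectral transformation chains and some new biorthogonal rational functions}, Comm.\ Math.\ Phys.\ 210 (2000), 49--83.

\bibitem{tv} V.\ Tarasov and A.\ Varchenko, \emph{Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups}, Ast\'erisque 246 (1997).

\bibitem{w} J.\ A.\ Wilson, \emph{Some hypergeometric orthogonal polynomials}, SIAM J.\ Math.\ Anal.\ 11 (1980), 690--701.

\end{thebibliography}

\end{document}
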